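\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\PUT}{\mathrm{PUT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Private Discrete Distribution Estimation\\ with Any Number of Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a distribution on $v$ symbols from $\epsilon$-locally differentially private messages that take at most $m=2^b$ values, under the worst-case mean squared error. We show that for every $m$ the optimal first-order constant is governed by zero-sum games. For large $v$ it is asymptotic to $v\cosh^2(d/2)/\sinh^2(\epsilon/2)$, where $d$ is the distance from $\epsilon$ to the nearest log-odds of the value of an $m\times m$ game with payoffs in $\{0,1\}$. The finite-$v$ form of this formula is exact along an arithmetic progression of alphabet sizes and has relative error at most $2m^2/v^2$ for all others. For two bits we give a closed form for every $v$. We also find, to first order, how many messages are needed to match the unconstrained optimum exactly. For almost every $\epsilon$, $\log_2\ln v-\log_2\ln\ln v+O(1)$ bits are necessary and sufficient, whereas earlier exactly optimal schemes use up to $\log_2 v$ bits. For the same $\epsilon$ and large alphabets, using only $b$ bits multiplies the error by $1+2^{-(2+o(1))b2^b}$.
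\end{abstract}

\begin{IEEEkeywords}
Discrete distribution estimation, local differential privacy, privacy-utility-communication trade-off, win-lose games, Hadamard matrices.
\end{IEEEkeywords}

\section{Introduction}
Under \emph{local differential privacy} (LDP), every client randomizes its own data, so that a server can learn about a population without being trusted \cite{KLNRS,DJW}. The most basic task in this model is to estimate the distribution of the data over a finite alphabet. Its error depends on the privacy level $\epsilon$ and on the number $b$ of bits that each client may send. This dependence is the \emph{privacy-utility-communication trade-off}.

The trade-off is known up to constant factors \cite{CKO}, but its exact constant has been known only at the two ends. Ye and Barg \cite{YB18,YB19} found it for unlimited communication, and Nam, Tan, and Lee \cite{NTL} found it for one bit. The latter authors posed the case of arbitrary $b>1$ as an open problem. They identified the missing description of the extreme points of the set of privacy mechanisms as the obstacle.

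In this paper, we determine the constant under $\epsilon$-LDP for every $b$. The formula is exact for suitably divisible alphabet sizes $v$, and it is accurate to a factor $1+O(4^b/v^2)$ for all $v$. The answer is arithmetic. An unconstrained optimal mechanism reports a subset containing about a fraction $1/(e^\epsilon+1)$ of the alphabet. We prove that a mechanism with $m=2^b$ outputs can do no better than replace this fraction by the value of an $m\times m$ zero-sum game with payoffs in $\{0,1\}$. The optimal strategy of one player prescribes how to hash the alphabet, and that of the other prescribes how to weight the messages. We then show that these values are essentially as dense as Hadamard's determinant bound permits. This gives the communication cost of exact optimality, and the doubly exponential rate at which the loss from a $b$-bit constraint vanishes.

\subsection{Related works}
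Duchi \emph{et al.} \cite{DJW} developed minimax theory under LDP. Kairouz \emph{et al.} \cite{KOV} showed that, when the output alphabet is unrestricted, a large class of utilities is maximized by mechanisms whose columns take two values. Ye and Barg \cite{YB18,YB19} proved that \emph{subset selection}, with a suitable subset size $k^*$, attains the optimal first-order constant. A recent general treatment of optimal mechanisms with unrestricted outputs is \cite{NPL26}.

With communication constraints, Chen \emph{et al.} \cite{CKO} obtained the optimal order of the error. Shah \emph{et al.} \cite{Shah} approached the accuracy of subset selection by random coding, with a number of messages that is polynomial in the inverse of the excess error. Exactly optimal schemes were built from block designs by Park \emph{et al.} \cite{Park}, and with $O(\log v)$ bits for all parameters by Pan \cite{Pan}. Nam \emph{et al.} \cite{NPL23} used shared randomness to reach $v/\gcd(v,k^*)$ messages, and showed that no resolution of a block design does better. In a resolution all messages have equal weight. We find that unequal weights can reduce this count from $v$ to $O(\ln v/\ln\ln v)$.

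The closest work is \cite{NTL}. We follow its reduction of the estimation problem to the maximization of a convex function of one mechanism. Holohan \emph{et al.} \cite{HLM} characterized the extreme $v\times v$ mechanisms that have $1$, $2$, or $v$ nonzero columns. They also found an extreme point that has a column with three distinct values. Such points are what prevents a direct extension of \cite{KOV} or \cite{NTL} to $m$ outputs. For binary hypothesis testing, optimal mechanisms with few outputs are studied in \cite{PAJL,GNCI}.

Our weighted set families are balanced collections in the sense of Shapley \cite{Shapley}. H{\aa}stad \cite{Hastad} and Alon and Vu \cite{AV} used Hadamard-type structure to force numbers of size $m^{(1/2-o(1))m}$ with binary matrices of order $m$, and Hansen \emph{et al.} \cite{HIPT} transferred this to win-lose games. Our construction is in the same spirit. The difference is that we must realize every prescribed ratio, with nonnegative weights on one side and nonnegative integer multiplicities on the other.

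\subsection{Paper outline}
Section~\ref{sec:model} sets up the problem and Section~\ref{sec:main} states the results. Section~\ref{sec:SR} introduces a stronger model with shared randomness and reduces both models to one optimization problem. The lower bounds are proved in Section~\ref{sec:conv}, and the matching schemes are built in Section~\ref{sec:ach}. Section~\ref{sec:conc} lists what remains open. The proofs of the reduction and of the two-bit formula are in the Appendix.

\subsection{Notations}
We write $[n]=\{1,\ldots,n\}$, and $\mathcal P(\mathcal X)$ for the set of probability vectors on $\mathcal X$. The symbols $\one$, $\zero$, $\ee_j$, and $\one_S$ denote the all-ones vector, the zero vector, a standard basis vector, and the indicator vector of $S$. Throughout,
\begin{equation}\label{eq:g}
\kappa=e^\epsilon,\qquad \ell(p)=1+(\kappa-1)p,\qquad
g(p)=\frac{(\kappa-1)^2p(1-p)}{\ell(p)^2}=\frac{1+\kappa-\kappa/\ell(p)}{\ell(p)}-1 .
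\end{equation}
For $0<p<1$, a direct calculation gives
\begin{equation}\label{eq:cosh}
\frac1{g(p)}=\frac{\cosh^2\big((\epsilon-\lambda(p))/2\big)}{\sinh^2(\epsilon/2)},\qquad \lambda(p)=\ln\frac{1-p}{p}.
\end{equation}
Hence $g$ increases up to $p^*=1/(\kappa+1)$ and decreases afterwards, and $g(p)>g(1-p)$ for $0<p<1/2$.

\section{System Model}\label{sec:model}
Fix integers $v,m\ge2$ and a privacy level $\epsilon>0$. The $b$-bit constraint is the case $m=2^b$. Clients $1,\ldots,n$ hold i.i.d.\ samples $X_1,\ldots,X_n$ from an unknown $\theta\in\mathcal P([v])$.

\begin{definition}
The set $\mathcal Q_{v,m}$ of \emph{$\epsilon$-LDP mechanisms with $m$ outputs} consists of the $v\times m$ row stochastic matrices $Q$ such that $Q(y|x)\le e^\epsilon Q(y|x')$ for all $x,x',y$.
\end{definition}

This set is a polytope. Each column of a mechanism is either zero or strictly positive, and sums over $y$ will run over the nonzero columns.

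Client $i$ passes $X_i$ through a mechanism $Q_i\in\mathcal Q_{v,m}$ and sends the output $Y_i$. The server computes an estimate $\hat\theta_n(Y^n)\in\mathbb R^v$. As in \cite{NTL}, the \textbf{privacy-utility trade-off} and its first-order constant are
\begin{equation}
\PUT_n=\inf_{Q_1,\ldots,Q_n,\hat\theta_n}\ \sup_{\theta\in\mathcal P([v])}\E\|\hat\theta_n-\theta\|_2^2,
\qquad \PUT(v,m,\epsilon)=\liminf_{n\to\infty}n\,\PUT_n .
\end{equation}
When the number of outputs is unrestricted, the constant is \cite{YB19}
\begin{equation}\label{eq:YB}
\PUT(v,\infty,\epsilon)=\frac{(v-1)^2}{v\,g(k^*/v)},
\end{equation}
where $k^*$ maximizes $g(k/v)$ over $k\in[v-1]$. By \eqref{eq:cosh}, $k^*\le v/2$ and $|k^*-vp^*|<1$, and $k^*$ is unique whenever $e^{2\epsilon}$ is irrational.

\section{Main Results}\label{sec:main}
\begin{definition}
A \emph{win-lose game} is a matrix $M$ with entries in $\{0,1\}$. Its \emph{value} is $\max_w\min_a w^\top Ma$, where $w$ and $a$ range over probability vectors. Let $\mathcal V_m$ be the set of values in $(0,1)$ of $m\times m$ win-lose games, and let
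\begin{equation}
d_m(\epsilon)=\min_{p\in\mathcal V_m}\Big|\epsilon-\ln\frac{1-p}{p}\Big| .
\end{equation}
\end{definition}

The set $\mathcal V_m$ is finite and depends on neither $v$ nor $\epsilon$.

\begin{theorem}\label{thm:main}
For all $v,m\ge2$ and $\epsilon>0$,
\begin{equation}\label{eq:main}
\Big(1-\frac{2m^2}{v^2}\Big)\PUT(v,m,\epsilon)\ \le\
\frac{(v-1)^2}{v}\cdot\frac{\cosh^2(d_m(\epsilon)/2)}{\sinh^2(\epsilon/2)}\ \le\ \PUT(v,m,\epsilon).
\end{equation}
There is a positive integer $v_m$, depending only on $m$, such that the second inequality is an equality whenever $v_m$ divides $v$.
\end{theorem}

Since $\mathcal V_2=\{1/2\}$, one bit gives $d_2(\epsilon)=\epsilon$. This recovers the formula of \cite{NTL} for pure LDP and even $v$. For two bits, we can also evaluate the rounding loss for every $v$. Let $\varphi_v$ be the function on $[0,1]$ that agrees with $1/\ell$ at the multiples of $1/v$ and is affine between them, and put
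\begin{equation}
g_v(p)=\frac{1+\kappa-\kappa\,\varphi_v(p)}{\ell(p)}-1 .
\end{equation}
Thus $g_v(p)=g(p)$ when $vp$ is an integer.

\begin{theorem}\label{thm:two}
For all $v\ge2$ and $\epsilon>0$,
\begin{equation}
\PUT(v,4,\epsilon)=\frac{(v-1)^2}{v\,\max\{g_v(1/4),\,g_v(1/3),\,g_v(2/5),\,g_v(1/2)\}} .
\end{equation}
\end{theorem}

On large alphabets the best choice is $1/2$, $2/5$, $1/3$, and $1/4$ in turn, with transitions at $e^{2\epsilon}=3/2$, $3$, and $6$. The fraction $2/5$ needs unequal message weights; see Example~\ref{ex:25}.

Next we locate the point at which the communication constraint stops costing anything.

\begin{definition}
For $1\le k<v$, let $N(v,k)$ be the least number of $k$-element subsets $S_y\subset[v]$ for which $\sum_y a_y\one_{S_y}=\one$ with some real $a_y>0$.
\end{definition}

\begin{theorem}\label{thm:N}
(i) If $m\ge N(v,k^*)$, then $\PUT(v,m,\epsilon)=\PUT(v,\infty,\epsilon)$. The converse holds when $k^*$ is unique.

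(ii) Let $1\le k\le v/2$ and $k_0=k/\gcd(v,k)$. Then $N(v,k)\le v/k+3k_0$, and
\begin{equation}\label{eq:N}
N(v,k)=\frac vk+(2+o(1))\frac{\ln k_0}{\ln\ln k_0}
\end{equation}
as $k_0\to\infty$, uniformly in $v$ and $k$.
\end{theorem}

For fixed $\epsilon$, Theorems~\ref{thm:main} and~\ref{thm:N} cover all message sizes at once. Either $m\ge N(v,k^*)$ and \eqref{eq:YB} is exact, or $m=O(\ln v)$ and \eqref{eq:main} has relative error $O(v^{-2}\ln^2v)$.

Call $\epsilon$ \emph{typical} if $e^{2\epsilon}$ is irrational and $e^\epsilon$ has irrationality exponent $2$. The second condition says that $|e^\epsilon-r/s|\ge s^{-2-o(1)}$ for integers $r$ and $s\to\infty$. Almost every $\epsilon$ is typical, and so is $\epsilon=1$ \cite{Davis}.

\begin{corollary}\label{cor:typ}
Fix a typical $\epsilon$.

(i) As $v\to\infty$, the least $b$ with $\PUT(v,2^b,\epsilon)=\PUT(v,\infty,\epsilon)$ is $\log_2\ln v-\log_2\ln\ln v+O(1)$. This many bits suffice for every fixed $\epsilon>0$.

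(ii) As $b\to\infty$,
\begin{equation}
\lim_{v\to\infty}\frac{\PUT(v,2^b,\epsilon)}{\PUT(v,\infty,\epsilon)}=1+2^{-(2+o(1))\,b\,2^b}.
\end{equation}
\end{corollary}

The proofs go as follows. The constant is determined by the largest $\chi^2$-information that a mechanism carries about a uniform input. For the converse, we maximize over the input distribution as well. At an extreme mechanism, the first-order conditions for this extra maximization force every column to take two values, and they make the input distribution and the column weights an equilibrium of a win-lose game. For achievability, we turn such an equilibrium back into a mechanism. The lower bound in \eqref{eq:N} is a determinant estimate, and the upper bound encodes the digits of $v$ and $k$ with a Hadamard matrix.

\section{Model with Shared Randomness}\label{sec:SR}
Suppose now that all parties observe a random variable $U$ that is independent of the data. Client $i$ may choose $Q_i\in\mathcal Q_{v,m}$ as a function of $U$ and of the earlier messages $Y^{i-1}$, and the estimator may depend on $U$. Let $\PUT_{\mathrm{SR},n}\le\PUT_n$ be the minimax error in this model. Define
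\begin{equation}
\chi(Q)=\sum_y\frac{\sum_xQ(y|x)^2}{\sum_xQ(y|x)}-1,\qquad \chi^*=\max_{Q\in\mathcal Q_{v,m}}\chi(Q)>0 .
\end{equation}

\begin{proposition}\label{prop:red}
For all $n\ge1$ and $\eta\in(0,1)$,
\begin{equation}\label{eq:red}
\frac{(v-1)^2/v}{n\chi^*/(1-\eta)+4\pi^2v^2/\eta^2}\le \PUT_{\mathrm{SR},n}\le\frac{(v-1)^2}{nv\chi^*},
\end{equation}
and $\PUT_n\le (v-1)^2/((n-v!)v\chi^*)$ for $n>v!$. In particular,
\begin{equation}\label{eq:PUTchi}
\PUT(v,m,\epsilon)=\frac{(v-1)^2}{v\chi^*}.
\end{equation}
\end{proposition}

This proposition adapts arguments of \cite{YB19,NTL,BCO}, and we prove it in the Appendix. It shows that shared randomness and sequential interaction do not change the constant. It also shows that, with shared randomness, the constant remains valid for growing $v$ as long as $n\chi^*/v^2\to\infty$. The rest of the paper evaluates $\chi^*$.

\section{Converse}\label{sec:conv}
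\subsection{Extreme points of privacy mechanisms}
Let $Q$ be a mechanism with its zero columns deleted. Put $c_y=\min_xQ(y|x)$ and $a_y=c_y/\sum_{y'}c_{y'}$, and define $T_{xy}\in[0,1]$ by $Q(y|x)=c_y(1+(\kappa-1)T_{xy})$. Because the rows of $Q$ sum to one, there is $p\in[0,1]$ such that
\begin{equation}\label{eq:form}
Ta=p\one,\qquad Q(y|x)=a_y\,\frac{1+(\kappa-1)T_{xy}}{\ell(p)} .
\end{equation}
Conversely, \eqref{eq:form} defines an $\epsilon$-LDP mechanism for every $[0,1]$-valued $T$ and probability vector $a$ with $Ta=p\one$. Call an entry \emph{interior} if $0<T_{xy}<1$, and call a row \emph{pure} if it has no interior entry.

\begin{proposition}\label{prop:ext}
A mechanism $Q$ is an extreme point of $\mathcal Q_{v,m}$ if and only if

(a) every row has at most one interior entry, and

(b) the submatrix of $Q$ formed by the pure rows and the nonzero columns has full column rank.
\end{proposition}

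Condition (a) and the weaker form of (b) that uses all rows were shown to be necessary in \cite{HLM}.

\begin{IEEEproof}
Two interior entries of one row can be moved in opposite directions, so (a) is necessary. Suppose that (b) fails, so that some $z\ne\zero$ satisfies $\sum_yz_yQ(y|x)=0$ for all pure rows $x$. Multiply column $y$ by $1\pm\xi z_y$, and in each row that is not pure restore the row sum by adjusting one interior entry. For small $\xi>0$, the new column $y$ lies between $c_y(1\pm\xi z_y)$ and $\kappa c_y(1\pm\xi z_y)$. We obtain two mechanisms with average $Q$. They are distinct, since the minimum of a column with $z_y\neq0$ has changed. Hence $Q$ is not extreme.

Now assume (a) and (b). A mechanism with one nonzero column is clearly extreme, so assume there are at least two. The columns sum to $\one$, so by (b) none of them is constant on the pure rows. Thus column $y$ takes both values $c_y$ and $\kappa c_y$. If $Q=(Q'+Q'')/2$ with $Q',Q''\in\mathcal Q_{v,m}$, every constraint that is tight for $Q$ is tight for $Q'$. Therefore $Q'$ vanishes on the zero columns of $Q$, and it multiplies the non-interior entries of column $y$ by a common factor $1+z_y$. The sums of the pure rows and (b) give $z=\zero$. The remaining row sums and (a) give $Q'=Q$.
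\end{IEEEproof}

\subsection{Optimizing the input distribution}
We say that $(M,w,a)$ is an \emph{equalized game} with value $p$ if $M$ is a $\{0,1\}$-matrix and $w,a$ are strictly positive probability vectors with
\begin{equation}
Ma=p\one,\qquad w^\top M=p\one^\top .
\end{equation}

\begin{lemma}\label{lem:game}
Let $0<p<1$. Then $p\in\mathcal V_m$ if and only if $p$ is the value of an equalized game with at most $m$ columns. In that case the game can be chosen with at most $m$ rows and with $w$ rational. Moreover, $p\ge1/m$ and $1-p\in\mathcal V_m$.
\end{lemma}
\begin{IEEEproof}
An $m\times m$ game has rational optimal strategies. Restricting it to their supports gives an equalized game, by complementary slackness. Conversely, the rows of an equalized game lie in the hyperplane $\langle\cdot,a\rangle=p$, which has dimension at most $m-1$. By Carath\'eodory's theorem, $p\one$ is a convex combination of at most $m$ rows. These rows form a game of value $p$, and duplicating rows and columns makes it $m\times m$. Every column of an equalized game contains a $1$, so $a_y\le p$ for all $y$, and $p\ge1/m$. Finally, $(\one\one^\top-M^\top,a,w)$ is an equalized game with value $1-p$.
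\end{IEEEproof}

For $w\in\mathcal P([v])$, define
\begin{equation}
\Phi(w,Q)=\sum_y\frac{\nu_y}{\mu_y},\qquad \mu_y=\sum_xw_xQ(y|x),\qquad \nu_y=\sum_xw_xQ(y|x)^2 .
\end{equation}
Then $\Phi(\one/v,Q)=1+\chi(Q)$. The function $\Phi$ is convex in $Q$. It is also jointly continuous, because $\nu_y/\mu_y$ is at most the largest entry of column $y$. If $Q$ has the form \eqref{eq:form} with a $\{0,1\}$-valued $T$, then
\begin{equation}\label{eq:twolevel}
\Phi(w,Q)=\sum_y\frac{a_y}{\ell(p)}\Big(1+\kappa-\frac{\kappa}{\ell(p_y)}\Big),\qquad p_y=\sum_xw_xT_{xy}.
\end{equation}

\begin{proposition}\label{prop:key}
For all $w\in\mathcal P([v])$ and $Q\in\mathcal Q_{v,m}$, we have $\Phi(w,Q)\le1+\max_{p\in\mathcal V_m}g(p)$.
\end{proposition}
\begin{IEEEproof}
Take a pair $(w,Q)$ that maximizes $\Phi$. The maximum exceeds $1$. Delete the rows with $w_x=0$, and let $r$ rows remain. Every element of $\mathcal Q_{r,m}$ extends to an element of $\mathcal Q_{v,m}$ by repeating a row, so $(w,Q)$ is also a maximizer over $\mathcal P([r])\times\mathcal Q_{r,m}$. By convexity, we may replace $Q$ by an extreme point of $\mathcal Q_{r,m}$ without changing $w$ or the value of $\Phi$.

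Now $w$ is strictly positive, and $\Phi(\cdot,Q)$ is homogeneous of degree zero. Its gradient therefore vanishes at $w$:
\begin{equation}\label{eq:grad}
\sum_y\Big(\frac{Q(y|x)^2}{\mu_y}-\frac{\nu_yQ(y|x)}{\mu_y^2}\Big)=0\qquad\text{for all }x\in[r].
\end{equation}
Put $D_{xy}=(Q(y|x)-c_y)(\kappa c_y-Q(y|x))$. This quantity is nonnegative, and it is positive exactly at the interior entries. We have
\begin{equation}\label{eq:sq}
Q(y|x)^2=(1+\kappa)c_yQ(y|x)-\kappa c_y^2-D_{xy}.
\end{equation}
Substituting into \eqref{eq:grad} and using $\sum_yQ(y|x)=1$, we get
\begin{equation}\label{eq:z}
\sum_yz_yQ(y|x)=\sum_y\frac{D_{xy}}{\mu_y},\qquad
z_y=\frac{(1+\kappa)c_y\mu_y-\nu_y}{\mu_y^2}-C,\qquad C=\sum_{y'}\frac{\kappa c_{y'}^2}{\mu_{y'}} .
\end{equation}
The right side of the first equation is zero on the pure rows. By Proposition~\ref{prop:ext}(b), $z=\zero$. The same equation then shows that $D_{xy}=0$ in \emph{every} row. Hence $T$ is $\{0,1\}$-valued.

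Averaging \eqref{eq:sq} over $x$ now gives $\nu_y=(1+\kappa)c_y\mu_y-\kappa c_y^2$, so $z_y=0$ reads $\kappa c_y^2/\mu_y^2=C$. Since $\mu_y/c_y=\ell(p_y)$, all $p_y$ are equal. Their common value is $w^\top Ta=p$. Thus $(T,w,a)$ is an equalized game with value $p$ and at most $m$ columns. By \eqref{eq:twolevel} and \eqref{eq:g}, $\Phi(w,Q)=1+g(p)$. This exceeds $1$, so $0<p<1$, and Lemma~\ref{lem:game} gives $p\in\mathcal V_m$.
\end{IEEEproof}

Taking $w$ uniform and using \eqref{eq:cosh} and \eqref{eq:PUTchi}, we obtain the second inequality in \eqref{eq:main}.

\subsection{Messages needed for exact optimality}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:N}(i)]
Let $\mu_y$ be the mean entry of column $y$ of $Q$, and let $q_y$ be that column normalized to sum to one. Then $\sum_y\mu_y=1$ and $\chi(Q)=\sum_y\mu_y(v\|q_y\|_2^2-1)$. By \eqref{eq:form}, $q_y$ is a convex combination of the normalized vectors $\one+(\kappa-1)\one_S$ with $S\subset[v]$. At such a vector, $v\|q\|_2^2-1=g(|S|/v)$. Strict convexity gives $\chi(Q)\le g(k^*/v)$, with equality exactly when every nonzero column is proportional to $\one+(\kappa-1)\one_{S_y}$ for a set $S_y$ of optimal size. By \eqref{eq:form}, a family of $k^*$-element sets arises from a mechanism in this way if and only if a positive combination of its indicators is $\one$. The claim follows from \eqref{eq:YB} and \eqref{eq:PUTchi}.
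\end{IEEEproof}

\begin{proposition}\label{prop:Nlow}
If $k_0=k/\gcd(v,k)>1$, then $\Delta=N(v,k)-v/k$ is positive and $\Delta(\ln(2\Delta)+2)\ge2\ln k_0$.
\end{proposition}
\begin{IEEEproof}
Take a smallest family with $\sum_ya_y\one_{S_y}=\one$. Its indicators are linearly independent, since a linear relation would let us move the weights until one of them vanishes. We have $0<a_y\le1$ and $\sum_ya_y=v/k$, so $\Delta=\sum_y(1-a_y)$.

A set with $a_y=1$ is disjoint from all the others. Remove these sets together with their points. Let $j$ sets remain; $j\ge1$ because $k$ does not divide $v$. Their weights are less than one and sum to $j-\Delta$, and they cover $k(j-\Delta)$ points. Each of these points is covered at least twice, so $jk\ge2k(j-\Delta)$. Thus $j\le2\Delta$.

Choose $j$ points that give a nonsingular $j\times j$ incidence matrix $M$ for the remaining sets. From $Ma=\one$ and Cramer's rule, $(j-\Delta)\det M$ is an integer. The number $j-\Delta$ differs from $v/k$ by an integer, so its denominator is $k_0$, and $|\det M|\ge k_0$. Let $n_y\in[j]$ be the number of ones in column $y$ of $M$. Then $\sum_ya_yn_y=\one^\top Ma=j$. Hadamard's inequality gives
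\begin{equation}
2\ln k_0\le\sum_y\ln n_y\le\sum_y\big((1-a_y)\ln j+a_yn_y\big)=\Delta\ln j+j\le\Delta(\ln(2\Delta)+2).
\end{equation}
This is the claimed bound.
\end{IEEEproof}

Solving for $\Delta$ yields the lower bound in \eqref{eq:N}.

\section{Achievability}\label{sec:ach}
\subsection{Optimal privacy mechanisms}
Let $(M,w,a)$ be an equalized game with value $p$. Split $[v]$ into classes, one for each row of $M$, with sizes $n_1,n_2,\ldots\ge0$. If $x$ lies in class $i$, set $T_{xy}=M_{iy}$, and define $Q$ by \eqref{eq:form}. We call $Q$ a \emph{game mechanism}. It is $\epsilon$-LDP for every choice of the class sizes.

\begin{example}\label{ex:25}
The following equalized game has value $2/5$:
\begin{equation}
M=\begin{bmatrix}1&0&0&0\\0&0&1&1\\0&1&0&1\\0&1&1&0\end{bmatrix},\qquad w=a=\tfrac15(2,1,1,1).
\end{equation}
For $e^\epsilon=3/2$ and $v$ divisible by $5$, it attains the unconstrained optimum with two bits. A resolution of a block design needs five messages for these parameters.
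\end{example}

\begin{proposition}\label{prop:round}
Let $p\in\mathcal V_m$ and $p\le1/2$, and take an equalized game for $p$ with at most $m$ rows and columns. If $vw$ is an integer vector, some game mechanism has $\chi(Q)=g(p)$. For every $v$, some game mechanism has $\chi(Q)\ge(1-2m^2/v^2)g(p)$.
\end{proposition}
\begin{IEEEproof}
Here $p_y=v^{-1}\sum_in_iM_{iy}$, and $\sum_ya_yp_y=p$ for all class sizes. Use \eqref{eq:twolevel} and the identity $1/s-1/t=-(s-t)/t^2+(s-t)^2/(st^2)$ with $s=\ell(p_y)$ and $t=\ell(p)$. The linear terms cancel, leaving
\begin{equation}\label{eq:loss}
g(p)-\chi(Q)=\frac{\kappa(\kappa-1)^2}{\ell(p)^3}\sum_ya_y\frac{(p_y-p)^2}{\ell(p_y)} .
\end{equation}
This vanishes if $n_i=vw_i$ for all $i$.

Otherwise, let $f_i$ be the fractional part of $vw_i$. Start from the sizes $\lfloor vw_i\rfloor$, and assign each of the remaining $\sum_if_i\le m$ symbols independently to class $i$ with probability proportional to $f_i$. Then $\E p_y=p$ and $\mathrm{Var}(p_y)\le v^{-2}\sum_if_iM_{iy}$. Since $Ma=p\one$, we get $\E\sum_ya_y(p_y-p)^2\le mp/v^2$. As $\ell(p_y)\ge1$, some assignment makes \eqref{eq:loss} at most
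\begin{equation}
g(p)\,\frac{\kappa m}{\ell(p)(1-p)v^2}\le g(p)\,\frac{2m^2}{v^2},
\end{equation}
where we used $\kappa/\ell(p)\le1/p\le m$ and $p\le1/2$.
\end{IEEEproof}

The set $\mathcal V_m$ is symmetric about $1/2$, so $g$ attains its maximum over $\mathcal V_m$ at some $p\le1/2$. Fix one rational $w$ for each $p\in\mathcal V_m$, and let $v_m$ be a common denominator of these vectors. Proposition~\ref{prop:round}, with \eqref{eq:cosh} and \eqref{eq:PUTchi}, completes the proof of Theorem~\ref{thm:main}.

\subsection{Exactly optimal mechanisms with few messages}
We turn to the upper bounds in Theorem~\ref{thm:N}(ii). Replicating points, adding a disjoint set, and taking all cyclic intervals show, respectively, that
\begin{equation}
N(jv,jk)\le N(v,k),\qquad N(v+k,k)\le N(v,k)+1,\qquad N(v,k)\le v .
\end{equation}
Consequently $N(v,k)\le v/k+N(v',k_0)$ for some $v'$ with $2k_0\le v'<3k_0$. This gives $N(v,k)\le v/k+3k_0$, and it reduces the upper bound in \eqref{eq:N} to the following statement.

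\begin{proposition}\label{prop:Nup}
Uniformly over $v/3\le k\le v/2$, we have $N(v,k)\le(2+o(1))\ln v/\ln\ln v$ as $v\to\infty$.
\end{proposition}

\begin{definition}
A \emph{coin system} is a finite list of coins with nonnegative integer weights. A system of total weight $v$ is \emph{$k$-fair} if there is a random subset of the coins that always has weight $k$ and contains each coin with probability $k/v$.
\end{definition}

If a $k$-fair system of total weight $v$ has $C$ coins, then $N(v,k)\le C$. Indeed, the indicators of the subsets of weight $k$ lie in a hyperplane of $\mathbb R^C$, so by Carath\'eodory's theorem $(k/v)\one$ is a convex combination of at most $C$ of them. Replacing each coin by as many points as its weight gives the required $k$-element sets.

The first ingredient is a system of logarithmic size that is fair for many targets.

\begin{lemma}\label{lem:ruler}
For every integer $L\ge12$ there is a system of $O(\ln L)$ coins and total weight $L$ that is $j$-fair for all integers $j\in[L/4,3L/4]$.
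\end{lemma}
\begin{IEEEproof}
Let $\tau$ be the largest integer with $12(2^\tau-1)\le L$. Take $12$ coins of each weight $2^i$, $0\le i<\tau$. The missing weight is less than $24\cdot2^{\tau-1}$, so we can supply it with at most $23$ more coins of weight $2^{\tau-1}$ and at most one more of each smaller weight. Let $n_i\in[12,35]$ be the resulting number of coins of weight $2^i$.

Put $p=j/L$ and $\mu_i=p\sum_{i'<i}n_{i'}2^{i'}$ for $0\le i\le\tau$. Round $\mu_i$ randomly to a point $P_i$ of $j+2^i\mathbb Z$, so that $\E P_i=\mu_i$ and $|P_i-\mu_i|<2^i$. Then $P_0=0$ and $P_\tau=j$. The number $Z_i=(P_{i+1}-P_i)/2^i$ is an integer with $\E Z_i=pn_i$ and $|Z_i-pn_i|<3$. Since $3\le pn_i\le n_i-3$, we have $0\le Z_i\le n_i$. Select $Z_i$ coins of weight $2^i$ uniformly at random, for each $i$. The selected weight is $P_\tau-P_0=j$, and each coin is selected with probability $p$.
\end{IEEEproof}

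The second ingredient is a set of about $8q$ coins whose subset-sum relations force a geometric progression with ratio $q$. We use it to correct the small bias left by a few copies of Lemma~\ref{lem:ruler}.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:Nup}]
Put $p=k/v$, and let $v$ be large.

\emph{Step 1: a geometric progression.} Kronecker products give Hadamard matrices of all orders $2^i12^j$. Since $\ln12/\ln2$ is irrational, the ratios of consecutive such orders tend to one. Let $t=4q$ be the smallest such order with $q$ an integer and $q^{t-1}\ge v$. Then $t=(1+o(1))\ln v/\ln\ln v$. Let $s$ be the largest integer with
\begin{equation}
\sigma=1+q+\cdots+q^{s-1}\le v/q^6 .
\end{equation}
Then $2\le s<t$ and $q^6\le v/\sigma<(q+1)q^6$.

Normalize a Hadamard matrix of order $t$ so that its first column is $\one$. Keep $s$ of the other columns and replace $-1$ by $0$. The resulting $t\times s$ matrix $B$ satisfies $B^\top\one=2q\one$ and $B^\top B=q(I+\one\one^\top)$. Define the nonnegative integer vectors $\alpha=(1,q,\ldots,q^{s-1})^\top$ and $\beta=\sigma\one-B\alpha$. They satisfy
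\begin{equation}\label{eq:had}
B\alpha+\beta=\sigma\one,\qquad B^\top\beta+q\alpha=q\sigma\one,\qquad \one^\top\alpha+\one^\top\beta=(2q+1)\sigma .
\end{equation}

\emph{Step 2: the digits of $v$ and $k$.} Let $h=\lceil\log_2q\rceil$, $V=\lfloor v/\sigma\rfloor$, and $K=\lfloor k/\sigma\rfloor$. The remainders $v-V\sigma$ and $k-K\sigma$ are less than $q^s$. Write them in base $q$, and write each digit in binary. For each of the two remainders and each of the $h$ binary positions, collect the indices of the digits that have a one in that position. This gives sets $A_1,\ldots,A_{2h}\subset[s]$. Let $A_{2h+1},\ldots,A_{4h}$ be their complements, let $A_0=[s]$, and put $u_l=\sum_{j\in A_l}\alpha_j$. Then $u_0=\sigma$, $\sum_{l\ge1}u_l=2h\sigma$, and
\begin{equation}
v=V\sigma+\sum_{l\ge1}r_lu_l,\qquad k=K\sigma+\sum_{l\ge1}r'_lu_l
\end{equation}
with integers $0\le r_l,r'_l<q$. Set $\bar V=\lfloor V/(4h)\rfloor$ and $\bar K=\lfloor p\bar V\rfloor$, and define
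\begin{equation}
V_0=V-2h\bar V,\quad K_0=K-2h\bar K,\qquad V_l=\bar V+r_l,\quad K_l=\bar K+r'_l\quad(l\ge1).
\end{equation}
Then $v=\sum_{l\ge0}V_lu_l$ and $k=\sum_{l\ge0}K_lu_l$. Also $q^5\le V_l\le2q^7$ for all $l$, and $V_0\ge q^6/2$. Since $|K-pV|<1$ and $|\bar K-p\bar V|<1$, the biases $\gamma_l=K_l-pV_l$ satisfy
\begin{equation}\label{eq:bias}
|\gamma_l|\le2q,\qquad \sum_{l\ge0}\gamma_lu_l=k-pv=0 .
\end{equation}

\emph{Step 3: the coins.} Take $s+t$ \emph{core} coins, with weights $q^3\alpha_j$ and $q^3\beta_i$. Put $L_0=V_0-q^3(2q+1)$ and $L_l=V_l$ for $l\ge1$, so that $L_l\ge q^5$ for all $l$. For each $l\in\{0,\ldots,4h\}$, let \emph{group} $l$ be the system of Lemma~\ref{lem:ruler} for $L_l$, with all weights multiplied by $u_l$. By \eqref{eq:had}, the total weight is $v$. The number of coins is
\begin{equation}
s+t+O(\ln^2q)\le(2+o(1))\frac{\ln v}{\ln\ln v}.
\end{equation}
It remains to show that this system is $k$-fair.

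\emph{Step 4: relations.} A \emph{relation} is a vector $(\one_S,c)\in\mathbb R^s\times\mathbb R^t\times\mathbb Z^{4h+1}$, where $S$ is a set of core coins whose weight is $q^3\sum_lc_lu_l$. Write $B_{i\cdot}$ and $B_{\cdot j}$ for the rows and columns of $B$. By \eqref{eq:had} and $\alpha_{j+1}=q\alpha_j$, the following are relations:
\begin{equation}
\begin{aligned}
R_i&=(B_{i\cdot},\ \ee_i,\ \ee_0), && i\in[t], &\qquad C_j&=(\ee_{j+1},\ B_{\cdot j},\ q\ee_0), && j\in[s-1],\\
D_l&=(\one_{A_l},\ \zero,\ \ee_l), && 0\le l\le4h, &\qquad \Gamma&=(\one,\ \one,\ (2q+1)\ee_0).
\end{aligned}
\end{equation}
The zero vector is a relation, and so is $\Gamma-\rho$ for every relation $\rho$. The identities for $B$ give
\begin{equation}\label{eq:shift}
\sum_iB_{ij}R_i-C_j-qD_0=(q\ee_j-\ee_{j+1},\ \zero,\ \zero),\qquad j\in[s-1].
\end{equation}
Next, $\sum_l\gamma_lD_l=(f,\zero,\gamma)$, where $f=\sum_l\gamma_l\one_{A_l}$. By \eqref{eq:bias}, $\|f\|_\infty=O(qh)$ and $\langle f,\alpha\rangle=0$. Put $\zeta_j=\sum_{i\le j}f_iq^{i-j-1}$. Then $|\zeta_j|=O(h)$ and $\zeta_s=0$, and hence $f=\sum_{j<s}\zeta_j(q\ee_j-\ee_{j+1})$. Subtracting the corresponding multiples of \eqref{eq:shift}, we find real coefficients $\xi_\rho$, indexed by the relations $R_i$, $C_j$, and $D_l$, such that
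\begin{equation}\label{eq:xi}
\sum_\rho\xi_\rho\,\rho=(\zero,\zero,\gamma),\qquad \sum_\rho|\xi_\rho|=O(qh+sqh)=o(q^3).
\end{equation}

\emph{Step 5: the random subset.} Write $\xi^\pm$ for positive and negative parts. Draw a random relation $(\one_S,c)$ as follows. It equals $\rho$ with probability $\xi_\rho^+/q^3$, and $\Gamma-\rho$ with probability $\xi_\rho^-/q^3$. It equals $\Gamma$ with probability $p-\sum_\rho\xi_\rho^-/q^3$, and zero with the remaining probability. By \eqref{eq:xi} these probabilities are nonnegative, and
\begin{equation}\label{eq:mean}
\E(\one_S,c)=p\,\Gamma+q^{-3}(\zero,\zero,\gamma).
\end{equation}
Select the core coins in $S$. Given $c$, select from group $l$ the fair random subset of Lemma~\ref{lem:ruler} with target $j_l=K_l-q^3c_l$. This is possible, because $|c_l|\le2q+1$ gives $|j_l-pL_l|=O(q^4)$, so that $j_l/L_l\in[1/4,3/4]$.

The selected weight is always $q^3\sum_lc_lu_l+\sum_lj_lu_l=k$. By \eqref{eq:mean}, each core coin is selected with probability $p$. Also by \eqref{eq:mean}, $\E j_l=K_l-\gamma_l-p(V_l-L_l)=pL_l$, so each coin of group $l$ is selected with probability $p$. The system is $k$-fair.
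\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:N}.

\subsection{Consequences for the number of bits}
\begin{IEEEproof}[Proof of Corollary~\ref{cor:typ}]
(i) For fixed $\epsilon$, the ratio $v/k^*$ is bounded. Theorem~\ref{thm:N} gives $N(v,k^*)\le(2+o(1))\ln v/\ln\ln v$, which proves sufficiency. If $\epsilon$ is typical, then $k^*$ is unique and $p^*=1/(e^\epsilon+1)$ has irrationality exponent $2$. Since $|k^*/v-p^*|<1/v$, the denominator and the numerator of $k^*/v$ in lowest terms are at least $v^{1/2-o(1)}$. Thus $N(v,k^*)\ge(1-o(1))\ln v/\ln\ln v$. Taking logarithms proves (i).

(ii) Let $m=2^b$. By \eqref{eq:YB} and Theorem~\ref{thm:main}, the limit is $\cosh^2(d_m(\epsilon)/2)$. It is enough to show that the distance from $p^*$ to $\mathcal V_m$ is $m^{-(1+o(1))m}$.

By Lemma~\ref{lem:game}, $p\in\mathcal V_m$ if and only if $p=k/v$ for some $k,v$ with $N(v,k)\le m$. To pass from a game to a set family, repeat row $i$ exactly $vw_i$ times; to pass back, take $w$ uniform. Now apply Theorem~\ref{thm:N}(ii). In lowest terms, each element of $\mathcal V_m\cap(0,1/2]$ has numerator at most $m^{(1/2+o(1))m}$. The same bound holds for its denominator, since the element is at least $1/m$. Its distance from $p^*$ is therefore at least $m^{-(1+o(1))m}$.

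In the other direction, fix $\eta\in(0,1/2)$. For large $m$, Theorem~\ref{thm:N}(ii) shows that $\mathcal V_m$ contains every fraction in $[p^*/2,1/2]$ with denominator at most $D=m^{(1/2-\eta)m}$. Let $s\le D<s'$ be consecutive denominators of continued fraction convergents of $p^*$. The convergent with denominator $s$ is within $1/(ss')$ of $p^*$. Exponent $2$ forces $s'\le s^{1+o(1)}$, so this distance is at most $D^{-2+o(1)}$. Letting $\eta\to0$ finishes the proof.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
The first-order error of $\epsilon$-LDP distribution estimation with $m$ messages is set by how well the values of $m\times m$ win-lose games approximate $1/(e^\epsilon+1)$. We estimated the density of these values sharply enough to find the cost of exact optimality and the rate of convergence to it.

Two questions remain. First, for $m\ge5$ and a general $v$, Theorem~\ref{thm:main} leaves a relative gap of at most $2m^2/v^2$. Propositions~\ref{prop:red} and~\ref{prop:ext} give the exact constant as a finite maximum, but we have no closed form like that of Theorem~\ref{thm:two}. Second, we have treated pure LDP only. The exact constant under $(\epsilon,\delta)$-LDP with $\delta>0$ and more than one bit is not determined here.

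\appendix
\subsection{Proof of Proposition~\ref{prop:red}}
\begin{IEEEproof}
\emph{Lower bound.} We use the van Trees argument \cite{GL,BCO}. Let $\Pi=I-\one\one^\top/v$ and $\theta=\one/v+\Pi\psi$. The coordinates of $\psi$ are i.i.d.\ with density $h^{-1}\cos^2(\pi t/(2h))$ on $[-h,h]$, where $h=\eta/(2v)$. Then $\theta\in\mathcal P([v])$ and $\theta_x\ge(1-\eta)/v$ for all $x$.

Let $S$ be the gradient in $\psi$ of the logarithm of the joint density of $(\psi,Y^n)$ given $U$. It is the sum of the prior score and one score for each message, and these terms are martingale differences. The prior score has second moment $v\pi^2/h^2=4\pi^2v^3/\eta^2$. If client $i$ uses $Q$, its score has conditional second moment
\begin{equation}
\sum_y\frac{\|\Pi Q(y|\cdot)\|_2^2}{\sum_x\theta_xQ(y|x)}
\le\frac v{1-\eta}\sum_y\frac{\|\Pi Q(y|\cdot)\|_2^2}{\sum_xQ(y|x)}=\frac{v\,\chi(Q)}{1-\eta}.
\end{equation}
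Hence $\E\|S\|_2^2\le nv\chi^*/(1-\eta)+4\pi^2v^3/\eta^2$. For any estimator with finite risk, integration by parts gives $\E\langle\hat\theta_n-\theta,S\rangle=\mathrm{tr}\,\Pi=v-1$. The Cauchy--Schwarz inequality yields the lower bound in \eqref{eq:red}.

\emph{Upper bound.} Let $Q$ attain $\chi^*$ and let $\varsigma$ be a uniformly random permutation of $[v]$. A client applies $Q$ to $\varsigma(X)$ and sends $Y$. Define
\begin{equation}
W_x=\frac{Q(Y|\varsigma(x))}{\sum_{x'}Q(Y|x')},\qquad Z=\frac{\one}{v}+\frac{v-1}{\chi^*}\Big(W-\frac{\one}{v}\Big).
\end{equation}
Given $X=x$, the symbol $\varsigma(x)$ is uniform, so both $W_x$ and $\|W\|_2^2$ have conditional mean $(1+\chi^*)/v$. The other coordinates of $W$ have equal conditional means, and the coordinates sum to one. It follows that $\E[Z|X]=\ee_X$ and $\E\|Z-\one/v\|_2^2=(v-1)^2/(v\chi^*)$. Therefore $\E Z=\theta$ and $\E\|Z-\theta\|_2^2\le(v-1)^2/(v\chi^*)$. Averaging over $n$ clients with independent shared permutations gives the upper bound in \eqref{eq:red}.

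Without shared randomness, assign each permutation to exactly $\lfloor n/v!\rfloor$ clients and average their vectors $Z$. The average is unbiased. By the law of total variance, the mean of the variances given the permutation is at most $\E\|Z-\theta\|_2^2$. This gives the bound on $\PUT_n$. Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{eq:PUTchi}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:two}}
\begin{IEEEproof}
\emph{Converse.} Let $Q$ be an extreme point of $\mathcal Q_{v,4}$ that attains $\chi^*$, written in the form \eqref{eq:form}. Since $\chi^*>0$, we have $p>0$. Let $p_y$ be the mean of column $y$ of $T$. That column is a convex combination of $\{0,1\}$-vectors with $\lfloor vp_y\rfloor$ or $\lceil vp_y\rceil$ ones. Each summand of $\chi$ is convex in its column, $\varphi_v$ is convex, and $\sum_ya_yp_y=p$. Evaluating the summands as in \eqref{eq:twolevel}, we get
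\begin{equation}\label{eq:gv}
\chi(Q)\le\sum_y\frac{a_y}{\ell(p)}\big(1+\kappa-\kappa\varphi_v(p_y)\big)-1\le g_v(p).
\end{equation}

Let $j\le4$ be the number of nonzero columns. By Proposition~\ref{prop:ext}, there are $j$ pure rows of $T$ forming a matrix $M$ for which $\one\one^\top+(\kappa-1)M$ is nonsingular. This matrix equals $M(p^{-1}a\one^\top+(\kappa-1)I)$, so $M$ is nonsingular. Every column of $M$ then contains a $1$, which gives $a_y\le p$ and $p\ge1/4$. Moreover,
\begin{equation}
\det\begin{bmatrix}M&\one\\ \one^\top&0\end{bmatrix}=-\frac{\det M}{p}.
\end{equation}
A $\{0,1\}$-matrix of order at most five has determinant at most $5$ in absolute value \cite{Will}. So $p$ has denominator at most $5$, and either $p\in\{1/4,1/3,2/5\}$ or $p\ge1/2$.

Between consecutive multiples of $1/v$, the function $g_v$ is a ratio of affine functions and hence monotone. At those multiples it equals $g$. Since $g$ decreases on $[1/2,1]$ and $g(p')\ge g(1-p')$ for $p'\le1/2$, the function $g_v$ is nonincreasing on $[1/2,1]$. Thus $p\ge1/2$ implies $g_v(p)\le g_v(1/2)$.

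\emph{Achievability.} Both inequalities in \eqref{eq:gv} are equalities for a game mechanism in which every $vp_y$ is $\lfloor vp\rfloor$ or $\lceil vp\rceil$. For $p=1/j$ with $j\in\{2,3,4\}$, take the $j\times j$ identity game and class sizes that differ by at most one. For $p=2/5$, take Example~\ref{ex:25} and write $v=5u+r$ with $0\le r\le4$. Use the class sizes $(2u,u,u,u)$ plus
\begin{equation}
(0,0,0,0),\quad(1,0,0,0),\quad(1,1,0,0),\quad(1,1,1,0),\quad(2,1,1,0)
\end{equation}
for $r=0,1,2,3,4$, respectively. The theorem now follows from \eqref{eq:PUTchi}.
\end{IEEEproof}

\end{document}
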